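# Kalman Filtering with Intermittent Observations: Exact Conditions for Weak Convergence and the Tail of the Stationary Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** When observations are lost at random, the error covariance of a Kalman filter obeys a random Riccati equation (RRE). Kar, Sinopoli and Moura proved that it converges weakly to a unique invariant distribution for detectable systems with positive definite process noise and Bernoulli losses, and that the limit has finite mean above the critical arrival probability. We replace both statements by necessary and sufficient ones. For arbitrary dynamics, process noise and stationary arrivals, we determine when a common limit exists, and describe the asymptotics from every initial condition. Under a mixing condition satisfied by all finite-state Markov channels, we compute the tail exponent $\kappa$ of the limit, and show that its moment of order $p$ is finite exactly when $p<\kappa$. For Bernoulli arrivals we decide exactly when the tail is of order $s^{-\kappa}$. For almost every unstable system its order is $s^{-\kappa}$ or $s^{-\kappa}\log s$. Planar examples show that the general bound $s^{-\kappa+o(1)}$ cannot be improved.

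## I. Introduction

### A. Background and Motivation

In classical Kalman filtering the Riccati equation drives the error covariance to a fixed point. If observations cross a lossy channel, the covariance is random and the fixed point is replaced by a distribution. One then wants to know when this distribution attracts the filter, and how much mass it gives to large errors.

Sinopoli et al. [1] studied i.i.d. packet arrivals with probability $\bar\gamma$, and found a critical value $\bar\gamma^{\rm bim}$ for boundedness in mean. Kar, Sinopoli and Moura [2, Theorem 9], with a boundedness result completed in [3], proved weak convergence to a unique invariant distribution for every $\bar\gamma>0$. They assume that $(A,C)$ is detectable and the process noise covariance $Q$ is positive definite. They also showed that the limit has finite mean if $\bar\gamma>\bar\gamma^{\rm bim}$.

Bougerol [4] had treated stationary ergodic coefficients under weak observability and controllability; see also [5]. Semi-Markov and Markov losses are studied in [6]–[8], and [8] gives an exponential rate for controllable and observable systems. To our knowledge, the weak convergence theorems for this model all assume at least stabilizability of $(A,Q^{1/2})$. Convergence without that assumption has been studied for the deterministic equation [9], [10], and for time-varying systems with $Q=0$ [11].

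On the size of the covariance, Park and Sahai [12] found $\bar\gamma^{\rm bim}$ for general systems by grouping eigenvalues whose quotients are roots of unity. The mean criterion was extended to Markov channels in [13] and to random observation matrices in [14], where the boundary case is left undecided. Mo and Sinopoli [15] computed the tail exponent for non-degenerate systems, in which $A$ is diagonalizable and $C$ is injective on each sum of eigenspaces of equal modulus. Tails of the estimation error itself are studied in [16].

This paper makes three contributions.

1. We give a necessary and sufficient condition for weak convergence, with no assumption on $A$ or $Q$ and only stationarity of the arrivals. We also identify the limiting behavior from every initial condition.
2. We find the tail exponent without non-degeneracy, and decide the finiteness of every moment, including the boundary order. For the first moment the threshold is that of [12], [14].
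3. For Bernoulli arrivals we go beyond the exponent. We characterize the systems with a pure power tail, find the exact order for almost every system, and show that no smaller error term holds in general.

The proofs represent the covariance by paths of bounded energy, as in the set-membership filter of Bertsekas and Rhodes [17]. The grouping of eigenvalues is taken from [12]–[14]. Zeros of linear recurrences were used to study observability under data losses in [18]; we control them by Szemerédi's theorem, a known substitute for the Skolem–Mahler–Lech theorem. The appearance of a Grassmannian is familiar from the deterministic theory [19].

Section II formulates the problem and Section III states the results. Section IV introduces the paths and Section V establishes their properties. Section VI proves the theorems, Section VII gives examples, and Section VIII concludes.

### B. Notation and Preliminaries

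We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the induced norm, and $\rho(\cdot)$ for the spectral radius. The positive semidefinite cone is $\mathbb S^N_+$, and $X\gg0$ means that $X$ is positive definite. The letters $c,c'$ denote positive constants that may change from line to line. They do not depend on the auxiliary parameter $\delta$; constants that do are written $c_\delta$. The relation $f\asymp g$ means $cg\le f\le c'g$.

**Ellipsoids.** For $X\in\mathbb S_+^N$ let $\mathcal E(X)=\{X^{1/2}\xi:|\xi|\le1\}$. Its support function is $z\mapsto(z^TXz)^{1/2}$. Hence $\|X\|=\max_{x\in\mathcal E(X)}|x|^2$, and matrices converge exactly when their ellipsoids converge in Hausdorff distance. A bounded linear map $\Lambda$ from a Hilbert space to $\mathbb R^N$ sends the unit ball onto $\mathcal E(\Lambda\Lambda^*)$.

**Spectral subspaces.** Write $\mathbb R^N=V_s\oplus V_c\oplus V_u$ for the spectral subspaces of $A$ with eigenvalues inside, on and outside the unit circle. The stable component of $x$ is $x^s$. On $V=V_c\oplus V_u$ the matrix $A$ is invertible, which gives meaning to negative powers. Subspaces are complexified when eigenvectors are involved. Put
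$$\mathcal R=\sum_{i<N}A^i\operatorname{ran}Q,\qquad \mathcal Z=\mathcal R+V_s+V_c,\qquad \bar V=\mathcal Z^\perp .$$
Let $\Psi$ be the orthogonal projection onto $\bar V$. Then $\Psi V_u=\bar V$, and $\Psi A=\bar A\Psi$ for an invertible map $\bar A$ of $\bar V$. The eigenvalues of $\bar A$ are the numbers $\lambda$ with $|\lambda|>1$ and $\operatorname{rank}[\lambda I-A,\ Q]<N$. Let $\mathcal G$ be the compact space of all subspaces of $\bar V$, metrized through their orthogonal projections.

**Arithmetic progressions.** We use the following theorem.

**Result 1 (Szemerédi [20]).** For every $\delta>0$ and $N$ there is $W$ such that every subset of $\{0,\dots,W-1\}$ with at least $\delta W$ elements contains an arithmetic progression of $N+1$ distinct terms.

## II. Problem Formulation

### A. System Model

Consider
$$\mathbf x_{t+1}=A\mathbf x_t+\mathbf w_t,\qquad \mathbf y_t=H_t\mathbf x_t+\mathbf v_t,$$
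with $\mathbf x_t\in\mathbb R^N$ and $\mathbf y_t\in\mathbb R^M$. The vectors $\mathbf x_0,\mathbf w_t,\mathbf v_t$ are independent centered Gaussians with covariances $P_0$, $Q\succeq0$ and $I$. The sequence $\{H_t\}_{t\in\mathbb Z}$ is stationary and takes values in a finite set $\mathcal H$. It is independent of the Gaussian vectors and known to the estimator. Ergodicity is not assumed.

The prediction error covariance obeys the RRE $P_{t+1}=f_{H_t}(P_t)$, where
$$f_H(X)=AXA^T+Q-AXH^T(HXH^T+I)^{-1}HXA^T .$$
The *Bernoulli model* of [1], [2] is the case $H_t=\gamma_tR^{-1/2}C$, with $R\gg0$ and i.i.d. $\gamma_t\in\{0,1\}$ of mean $\bar\gamma$. There we write $q=1-\bar\gamma$.

Let $\mu_t^X$ be the law of $P_t$ when $P_0=X$. By stationarity it is also the law of the pull-back iterate
$$\Phi_t(X)=f_{H_{-1}}\circ\cdots\circ f_{H_{-t}}(X).$$

### B. Stability notions and critical exponents

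Fix $L\ge1$ such that no quotient of two distinct nonzero eigenvalues of $G=A^L$ is a root of unity. Any common multiple of the orders of the roots of unity that are quotients of eigenvalues of $A$ will do.

**Definition 2 (Mode).** A *mode* is an eigenvector $v\in\mathbb C^N$ of $G$ whose eigenvalue $\lambda(v)$ has modulus at least one. It is *hidden* at time $t$ if $H_tA^tv=0$. We put
$$p_n(v)=\mathbb P(v\text{ is hidden at all times }0\le t<nL).$$

At time $t=mL+a$, with $0\le a<L$, the mode is hidden exactly when $H_tA^av=0$. Modes therefore fall into finitely many *types*, given by $\lambda(v)$ and the set of pairs $(a,H)$ with $HA^av\ne0$.

**Definition 3 (Detectability and mixing).**

- **(D)** holds if $p_n(v)\to0$ for every mode $v$. Equivalently, almost surely no mode is hidden at all times $t\ge0$.
- **(M)** holds if there are $\zeta\ge 1$ and $g_0\geq 0$ such that $\mathbb P(\mathcal A\cap\mathcal B)\le\zeta\,\mathbb P(\mathcal A)\mathbb P(\mathcal B)$ whenever $\mathcal A$ is determined by $\{H_t\}_{t<0}$ and $\mathcal B$ by $\{H_t\}_{t\ge g_0}$.

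The next proposition is proved in the Appendix.

**Proposition 4.**

i) Under (M), the limit $\phi(v)=\lim_n p_n(v)^{1/n}$ exists and $p_n(v)\ge c\,\phi(v)^n$. Condition (D) holds if and only if $\phi(v)<1$ for every mode.

ii) Let $H_t=H(\omega_t)$, where $\{\omega_t\}$ is a stationary finite Markov chain with transition matrix $\Gamma$ and no state of mass zero. Then (M) holds and $\phi(v)=\rho(\Lambda_0\Gamma\cdots\Lambda_{L-1}\Gamma)$, where $\Lambda_a$ is the diagonal indicator matrix of the states $\omega$ with $H(\omega)A^av=0$.

iii) In the Bernoulli model with $\bar\gamma>0$, we have $\phi(v)=q^{|K(v)|}$, where $K(v)=\{0\le a<L:CA^av\neq0\}$. Condition (D) is equivalent to detectability of $(A,C)$.

Under (D) and (M), define the *critical exponent*
$$\kappa=\min_{v:\ |\lambda(v)|>1}\ \frac{\log(1/\phi(v))}{2\log|\lambda(v)|}\ \in(0,\infty],\qquad \min\emptyset=\infty. \tag{1}$$

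## III. Main Results: Invariant Distribution

The first theorem settles convergence.

**Theorem 5.** Let $A$ and $Q\succeq0$ be arbitrary. If (D) fails, no probability measure is the weak limit of $\mu^X_t$ for all $X\gg0$. If (D) holds, there are random matrices $P^E$, $E\in\mathcal G$, with distinct laws $\mu^E$ and the following properties.

i) Almost surely, for every $X\in\mathbb S^N_+$,
$$\Phi_t(X)-P^{E_t}\to0,\qquad\text{where } E_t=\bar A^t\,\Psi(\operatorname{ran}X).$$

ii) The laws $\mu_t^X$ converge weakly if and only if $E_t$ converges. They converge to $\mu:=\mu^{\bar V}$ if and only if $\operatorname{ran}X+\mathcal Z=\mathbb R^N$.

iii) If the $H_t$ are i.i.d., the invariant distributions of the RRE are exactly the mixtures $\int\mu^E\nu(dE)$, where $\nu$ is an $\bar A$-invariant probability on $\mathcal G$.

In particular, the RRE converges to the same law from every initial condition if and only if (D) holds and
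$$\operatorname{rank}[\lambda I-A,\ Q]=N\quad\text{for all }|\lambda|>1. \tag{2}$$

Condition (2) is weaker than stabilizability, since it allows unexcited eigenvalues on the unit circle. For positive definite initial conditions, (D) alone suffices.

The second theorem concerns the size of the limit. Put
$$F(s)=\mu\{Y:\|Y\|>s\},\qquad F^X(s)=\sup_t\mu^X_t\{Y:\|Y\|>s\}.$$
Theorem 5 gives $F\le F^I$.

**Theorem 6.** Assume (D) and (M). Then:

i) If $\kappa<\infty$, then for every $X$, as $s\to\infty$,
$$F(s)\ge c\,s^{-\kappa},\qquad F^X(s)\le s^{-\kappa+o(1)}.$$
If $\kappa=\infty$, then $F^X$ decays faster than every power.

ii) For $p>0$, the moment $\int\|Y\|^p\mu(dY)$ is finite if and only if $p<\kappa$. If $\mu_t^{P_0}$ converges to $\mu$, then $\mathbb E\|P_t\|^p$ converges to this moment, whether finite or infinite.

Thus the filter is bounded in mean from every initial condition exactly when $\kappa>1$. For positive definite measurement noise and stationary channels satisfying (M), this decides the boundary case of [14, Theorem 14]. In the Bernoulli model with $\rho(A)>1$ and $0<\bar\gamma<1$, formula (1) becomes
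$$\kappa=\frac{\log(1-\bar\gamma)}{\log(1-\bar\gamma^{\rm bim})},\qquad 1-\bar\gamma^{\rm bim}=\min_v|\lambda(v)|^{-2/|K(v)|}.$$

It is natural to ask whether the $o(1)$ in Theorem 6 can be removed. We answer this for the Bernoulli model.

**Definition 7 (Critical pair).** For $r\ge1$, let $V_r$ be the sum of the generalized eigenspaces of $G$ with eigenvalues of modulus $r$. For $K\subset\{0,\dots,L-1\}$, let
$$V_{r,K}=\{y\in V_r:\ CA^ty=0\text{ for all }t\ge0\text{ with }t\bmod L\notin K\}.$$
Let $\sigma$ be the minimum of $|K|/\log r$ over the pairs with $r>1$ and $V_{r,K}\ne0$. A pair attaining the minimum is *critical*.

A nonzero $V_{r,K}$ is $G$-invariant, so it contains a mode with $K(v)\subset K$. Conversely, each mode lies in $V_{|\lambda(v)|,K(v)}$. Hence $2\kappa=\sigma\log(1/q)$.

**Theorem 8.** Assume: the Bernoulli model; $0<\bar\gamma<1$; $(A,C)$ detectable; $\rho(A)>1$. Then, as $s\to\infty$:

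i) $F(s)\asymp s^{-\kappa}$ if and only if, for every critical pair $(r,K)$, the map $G$ is diagonalizable on $V_{r,K}$ and $CA^a$ is injective on $V_{r,K}$ for each $a\in K$. Otherwise
$$F(s)\ge c\,s^{-\kappa}(\log s)^{\min(1,2\kappa)}.$$

ii) Suppose that $M=1$, that one can take $L=1$, and that the eigenvalues of largest modulus are a simple pair $\rho(A)e^{\pm i\theta}$ with
$$|\sin k\theta|\ge ck^{-\nu}\quad\text{for some }\nu>0\text{ and all }k\ge1. \tag{3}$$
Then $F(s)\asymp s^{-\kappa}\log s$. Consequently, for Lebesgue-almost every $(A,C)$ with $\rho(A)>1$,
$$F(s)\asymp s^{-\kappa}(\log s)^\beta,\qquad \kappa=\frac{\log(1/q)}{2\log\rho(A)},$$
where $\beta=1$ if $M=1$ and the dominant eigenvalues are not real, and $\beta=0$ otherwise.

iii) Fix $\bar\gamma$, $r>1$ and any function $\varepsilon(s)\to0$. Let $C=[1\ \ 0]$ and $R=1$. There is $\theta$, with $\theta/\pi$ irrational, such that for $A$ equal to $r$ times the rotation by $\theta$ we have $F(s)>s^{-\kappa+\varepsilon(s)}$ for arbitrarily large $s$.

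Non-degenerate systems satisfy the condition in i), and so do some degenerate ones. By i) and iii), neither bound in Theorem 6 can be improved in general.

## IV. Path Formulation

Fix a realization of $\{H_t\}$. A *path* is a solution of
$$x_{t+1}=Ax_t+Q^{1/2}w_t$$
on a time interval ending at $0$. Its *endpoint* is $x_0$ and its *energy* is $\sum_{t<0}(|w_t|^2+|H_tx_t|^2)$. An *infinite path* is one that is defined for all $t\le0$, has finite energy, and has bounded stable component. The following representation is classical [17].

**Lemma 9.** The ellipsoid $\mathcal E(\Phi_n(X))$ consists of the endpoints of the paths on $[-n,0]$ with $x_{-n}=X^{1/2}\xi$ and $|\xi|^2+\text{energy}\le1$.

*Proof.* Collect $\xi$ and the $w_t$ in a vector $\eta$, and write $x_0=\Lambda\eta$ and $(H_tx_t)_t=O\eta$. The constraint reads $\eta^T(I+O^TO)\eta\le1$, so the endpoints form $\mathcal E(\Lambda(I+O^TO)^{-1}\Lambda^T)$. For standard Gaussian $\eta$, this matrix is the conditional covariance of $\Lambda\eta$ given $O\eta$ plus independent standard noise. That covariance is $\Phi_n(X)$. ∎

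We will use that a state $e\in\mathcal R$ can be reached from $0$, or steered to $0$, in $N$ steps with inputs and states of size at most $c|e|$.

## V. Properties of the Paths

### A. Facts about sampled linear recurrences

For $j=(a,H)$ in the finite set $\mathcal J=\{0,\dots,L-1\}\times\mathcal H$, put
$$h_j=HA^a,\qquad U_j=\{y\in V:h_jG^my=0\ \text{for all } m\ge0\},\qquad d_j(y)=\operatorname{dist}(y,U_j).$$
Then $GU_j=U_j$, so $U_j$ is invariant under the spectral projections of $G$ on $V$. We write $\Pi_\lambda$ for the projection belonging to the eigenvalue $\lambda$.

**Lemma 10.** For each $\delta>0$ there is $W$ such that, for every $j$ and every $\mathcal I\subset\{0,\dots,W-1\}$ with $|\mathcal I|\ge\delta W$,
$$d_j(y)\le c_\delta\max_{m\in\mathcal I}|h_jG^my|,\qquad y\in V.$$

*Proof.* Take $W$ from Result 1, so that $\mathcal I$ contains a progression $m_0+ik$, $0\le i\le N$. Suppose the maximum vanishes. By the Cayley–Hamilton theorem, $h_j\,\mathsf p(G^k)G^{m_0}y=0$ for every polynomial $\mathsf p$.

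By the choice of $L$, the map $z\mapsto z^k$ is injective on the spectrum of $G|_V$, and its derivative does not vanish there. Hence $G|_V$ is a polynomial in $G^k|_V$. It follows that $G^{m_0}y\in U_j$, and so $y\in U_j$. The two sides of the inequality are thus seminorms with the same kernel. There are finitely many $j$ and $\mathcal I$. ∎

**Lemma 11.** For every nonzero $z\in V$ there is a mode $v$ such that $d_j(\Pi_{\lambda(v)}z)\ge c|z|$ for all $j$ with $h_jv\ne0$. The constant does not depend on $z$.

*Proof.* Choose $\lambda$ with $|\Pi_\lambda z|\ge|z|/N$, and let $\mathcal J_0=\{j:d_j(\Pi_\lambda z)<c|z|\}$. If $\operatorname{ran}\Pi_\lambda\cap\bigcap_{j\in\mathcal J_0}U_j$ were zero, then $\max_{j\in\mathcal J_0}d_j$ would be a norm on $\operatorname{ran}\Pi_\lambda$. There are finitely many such norms, so this is impossible for small $c$. The intersection is therefore a nonzero invariant subspace, and any eigenvector in it will do. ∎

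### B. Properties of the Riccati paths

In the next lemma and in Subsection VI-A, constants may depend on the realization.

**Lemma 12.** Assume (D). Then the following hold almost surely.

i) There are $\ell$ and times $t_i\to-\infty$, with $t_i+\ell\le0$, such that every path defined at $t_i$ satisfies
$$|x_{t_i}|^2\le c|x^s_{t_i}|^2+c\sum_{t=t_i}^{t_i+\ell-1}(|w_t|^2+|H_tx_t|^2). \tag{4}$$

ii) Every infinite path has $x_{t_i}\to0$. The endpoints of the infinite paths of energy at most one form an ellipsoid $\mathcal E(P^+)$. For real or complex $y\in V_u$,
$$|y|^2\le\|P^+\|\sum_{t<0}|H_tA^ty|^2. \tag{5}$$

iii) For $E\in\mathcal G$, the set $\{x\in\mathcal E(P^+):\Psi x\in E\}$ is an ellipsoid $\mathcal E(P^E)$. The matrix $P^E$ is continuous in $E$, and $\Psi(\operatorname{ran}P^E)=E$.

*Proof.* Say that $j=(a,H)$ occurs at $m$ if $H_{mL+a}=H$. By the ergodic theorem for stationary sequences, almost surely every $j$ that occurs at some $m\ge0$ occurs with positive density.

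Suppose $y\in V$ and $H_tA^ty=0$ for all $t\ge0$. For each occurring $j$, apply Lemma 10 to a window in which $j$ is sufficiently dense. This gives $y\in U_j$. The intersection of these $U_j$ is zero, since otherwise it would contain a mode hidden at all times $t\ge0$. Hence $y=0$.

Since $V$ is finite dimensional, there is $\ell$ with $\sum_{k<\ell}|H_kA^ky|^2\ge c|y|^2$ on $V$. By Poincaré recurrence, the word $H_0,\dots,H_{\ell-1}$ also begins at times $t_i\to-\infty$. Along a path, $x_{t_i+k}$ differs from $A^k(x_{t_i}-x_{t_i}^s)$ by a fixed linear function of $x^s_{t_i}$ and the intervening inputs. This proves (4).

For an infinite path, boundedness of the stable component gives $|x_t^s|\le c\sup_{t'<t}|w_{t'}|$. With (4), this shows that $x_{t_i}\to0$, and that each $|x_t|^2$ is at most a constant times the energy. The infinite paths therefore form a Hilbert space, with the energy as squared norm, on which the endpoint is a bounded linear map. This defines $P^+$.

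For $y\in V_u$, the real and imaginary parts of $A^ty$ are infinite paths with zero input. Adding their two inequalities gives (5). The same paths show that $V_u\subset\operatorname{ran}P^+$.

Consequently $\Psi(\operatorname{ran}P^+)=\bar V$, and the quadratic form of $P^+$ is positive definite on $\bar V$. Let the columns of $Y$ be a basis of the orthogonal complement of $E$ in $\bar V$. Then
$$P^E=P^+-P^+Y(Y^TP^+Y)^{-1}Y^TP^+,\qquad \operatorname{ran}P^E=\operatorname{ran}P^+\cap\Psi^{-1}E,$$
which proves iii). ∎

The next lemma gives a deterministic consequence of a large covariance. Its constants do not depend on the realization or on $n$.

**Lemma 13.** Fix $X$, let $s$ be large, and put $S=\sqrt s/2$. If $\|\Phi_n(X)\|>s$, there is an eventually zero sequence $z_0,z_1,\ldots$ in $V$ with $|z_0|=S$ and
$$|z_{m-1}-Gz_m|\le c,\qquad |H_{-mL+a}A^az_m|\le c\qquad(m\ge1,\ 0\le a<L). \tag{6}$$
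It has the following properties.

i) Let $\Pi$ be a spectral projection of $G|_V$ onto eigenvalues of modulus at most $r$, where $r\ge1$. For $m\le m'$,
$$d_j(\Pi z_m)\le c(1+m'-m)^Nr^{m'-m}\bigl(1+d_j(z_{m'})\bigr). \tag{7}$$

ii) For each $\delta>0$ there are $W$ and $\Theta$, independent of $s$, with this property. If $j=(a,H)$ and $d_j(z_m)>\Theta$ for all $m$ in an interval of $\ell$ positive integers, then $H_{-mL+a}=H$ for at most $\delta\ell+W$ of these $m$.

*Proof.* Lemma 9 gives a path with $|x_0|>\sqrt s$. Its initial state, inputs and outputs are bounded, hence so is its stable component. Put $y_t=x_t-x_t^s$ for $t\ge-n$, and $y_t=0$ for $t<-n$. Then $|y_{t+1}-Ay_t|\le c$ and $|H_ty_t|\le c$. For large $s$ we have $|y_0|\ge S$, and $z_m=(S/|y_0|)\,y_{-mL}$ satisfies (6).

For i), write
$$\Pi z_m=G^{m'-m}\Pi z_{m'}+\sum_{i<m'-m}G^i\Pi(z_{m+i}-Gz_{m+i+1}).$$
The map $G^i\Pi$ preserves $U_j$ and has norm at most $c(1+i)^{N-1}r^i$. This gives (7).

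For ii), take $W$ from Lemma 10, and split the interval into windows $\{m_0-i:0\le i<W\}$ and a remainder shorter than $W$. If $H_{-(m_0-i)L+a}=H$, then (6) gives $|h_jG^iz_{m_0}|\le c_\delta$. If this happens for at least $\delta W$ values of $i$, Lemma 10 bounds $d_j(z_{m_0})$ by a constant. Take this constant as $\Theta$. ∎

## VI. Proofs of Theorems 5, 6, 8

### A. Proof of Theorem 5

Suppose first that (D) fails, and let $v$ be a unit mode with $p_n(v)\ge p>0$ for all $n$. Start from $P_0=kI$. Suppose $v$ is hidden on $[0,nL)$. Lemma 9, applied to the real and imaginary parts of $A^tv$, then gives $\|P_{nL}\|\ge k|\lambda(v)|^{2n}\ge k$. A common weak limit would give mass at least $p$ to $\{\|Y\|\ge k\}$ for every $k$, which is impossible.

Now assume (D), and take the matrices $P^E$ of Lemma 12.

**Part i).** The space $\mathcal G$ is compact and $P^E$ is continuous in $E$. It therefore suffices to prove that $\Phi_n(X)\to P^E$ along any sequence of $n$ on which $E_n\to E$. We compare the ellipsoids in three steps.

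*Step 1: limit points.* For each $n$ take a path as in Lemma 9. The inputs and stable components are bounded uniformly in $n$ and $t$. By (4), for each fixed $t$ the states $x_t$ are bounded uniformly in $n$. A diagonal subsequence converges to an infinite path, whose energy is at most one by Fatou's lemma.

The endpoints satisfy $\Psi x_0=\bar A^n\Psi x_{-n}\in E_n$. Hence the sets $\mathcal E(\Phi_n(X))$ are uniformly bounded, and all their limit points lie in $\mathcal E(P^E)$.

*Step 2: simplifying an infinite path.* Take an infinite path of energy less than one with $\Psi x_0\in E$. Modulo $\mathcal R$, it follows the dynamics without input, and it tends to zero along $t_i$. Its stable component modulo $\mathcal R$ is therefore zero.

Its central component modulo $\mathcal R$ is zero as well. Indeed, by the Jordan form, a nonzero backward orbit of a matrix with spectrum on the unit circle stays away from zero. So there is $v\in V_u$ such that $x'_t=x_t-A^tv$ lies in $\mathcal R$ for all $t$. In particular, $\Psi v=\Psi x_0$.

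Now $x'$ is an infinite path, and $x'_{t_i}\to0$. Replace its part before $t_i$ by a path that is zero until $t_i-N$ and then reaches $x'_{t_i}$. The energy of the difference tends to zero as $i\to\infty$. Keeping the endpoint fixed and the energy below one, we may thus assume that $x_t=A^tv$ and $w_t=0$ for all sufficiently negative $t$.

*Step 3: matching the initial condition.* Choose $v_n\in V_u$ with $v_n\to v$ and $\Psi v_n\in E_n$. Add $A^t(v_n-v)$ to the path. This changes the energy and the endpoint by $o(1)$. For large $n$, the state at time $-n$ is now $A^{-n}v_n$, which is exponentially small in $n$.

Since $\Psi A^{-n}v_n\in\Psi(\operatorname{ran}X)$, there is an exponentially small $\xi_n$ with
$$e_n=X^{1/2}\xi_n-A^{-n}v_n\in\mathcal Z .$$
Split $e_n$ into exponentially small parts in $\mathcal R$ and in $V_s+V_c$. Starting at time $-n$, steer the first part to zero and let the second evolve without input. The second grows at most polynomially, so this correcting path has energy and endpoint $o(1)$.

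After adding it, we have a path on $[-n,0]$ that starts at $X^{1/2}\xi_n$ and is admissible in Lemma 9 for large $n$. Its endpoint tends to $x_0$. Such points $x_0$ are dense in $\mathcal E(P^E)$, so Step 1 completes the proof of i). In particular, $P^+=P^{\bar V}=\lim\Phi_n(I)$ is measurable.

**Part ii).** The map $E\mapsto\mu^E$ is continuous. It is injective because $\Psi(\operatorname{ran}P^E)=E$. By i) and compactness, $\mu^X_t$ converges exactly when $E_t$ does. Since $\dim E_t$ is constant, $E_t\to\bar V$ exactly when $\Psi(\operatorname{ran}X)=\bar V$, that is, when $\operatorname{ran}X+\mathcal Z=\mathbb R^N$. The last assertion of the theorem follows, since (2) says that $\bar V=0$.

**Part iii).** Extending infinite paths by one step and using Lemma 9 shows that $f_{H_0}(P^E)$ is the matrix $P^{\bar AE}$ of the shifted sequence. For i.i.d. $H_t$, the transition operator therefore maps $\mu^E$ to $\mu^{\bar AE}$. So the stated mixtures are invariant.

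Conversely, let $X$ be independent of $\{H_t\}$ and have an invariant law, and let $\nu$ be the law of $\Psi(\operatorname{ran}X)$. Lemma 9 gives $\Psi(\operatorname{ran}f_H(X))=\bar A\Psi(\operatorname{ran}X)$, so $\nu$ is $\bar A$-invariant. For every $t$, the matrix $\Phi_t(X)$ has the law of $X$, while $P^{E_t}$ has law $\int\mu^E\nu(dE)$. By i), the two laws coincide. ∎

### B. Proof of Theorem 6

*Lower bound.* Let $v$ be a unit mode attaining the minimum in (1), with eigenvalue $\lambda$. It is hidden on $[-nL,0)$ with probability
$$p_n(v)\ge c\,\phi(v)^n=c|\lambda|^{-2\kappa n}.$$
On this event the sum in (5), with $y=v$, is at most $c|\lambda|^{-2n}$. Thus $\|P^+\|\ge c|\lambda|^{2n}$, and monotonicity of $F$ gives $F(s)\ge cs^{-\kappa}$.

*Upper bound.* For $\ell>g_0$ put $\tilde p_\ell(v)=\zeta p_{\ell-g_0}(v)$. By (M), a mode is hidden throughout $k$ prescribed disjoint blocks, each of the form $[mL,(m+\ell)L)$, with probability at most $\tilde p_\ell(v)^k$. Take $\ell$ so large that $\tilde p_\ell(v)<1/2$ for all modes. Let $J=|\mathcal J|$ and $0<\delta<1/(J\ell)$.

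Suppose $\|\Phi_t(X)\|>s$. Take the sequence of Lemma 13, and apply Lemma 11 to $z_0$ to obtain a mode $v$ with eigenvalue $\lambda$. Put
$$n=\Bigl\lfloor\frac{\log S}{\log|\lambda|+\delta}\Bigr\rfloor .$$
If $h_jv\ne0$ and $m\le n$, then (7) gives
$$1+d_j(z_m)\ge cS(1+n)^{-N}|\lambda|^{-n}\ge ce^{\delta n}(1+n)^{-N}.$$
For large $s$ this exceeds $1+\Theta$. By Lemma 13 ii), $v$ is hidden at all but at most $J(\delta n+W)$ of the times in $[-nL,0)$.

This interval contains $\lfloor n/\ell\rfloor$ disjoint blocks, and $v$ is hidden throughout all but at most $J(\delta n+W)$ of them. For a given type of mode, the probability of this event is at most
$$2^{n/\ell}\,\tilde p_\ell(v)^{\,n/\ell-1-J(\delta n+W)} .$$
The bound does not depend on $t$. Summing over the finitely many types,
$$\limsup_{s\to\infty}\frac{\log F^X(s)}{\log s}\le\max_v\frac{\ell^{-1}\log2+(\ell^{-1}-J\delta)\log\tilde p_\ell(v)}{2(\log|\lambda(v)|+\delta)} .$$
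As $\delta\to0$, the terms with $|\lambda(v)|=1$ tend to $-\infty$. Letting then $\ell\to\infty$, the right side tends to $-\kappa$. This proves i).

For $p<\kappa$, the upper bound makes the variables $\|P_t\|^p$ uniformly integrable, so their means converge to the finite moment of $\mu$. For $p\ge\kappa$, the lower bound gives $\int^\infty s^{p-1}F(s)\,ds=\infty$, and Fatou's lemma gives $\mathbb E\|P_t\|^p\to\infty$. ∎

### C. Proof of Theorem 8

Call the time $-mL+a$, with $m\ge1$ and $0\le a<L$, the *slot* $(a,m)$. Write $U_a,d_a$ for $U_j,d_j$ with $j=(a,R^{-1/2}C)$. Then $V_{r,K}=V_r\cap\bigcap_{a\notin K}U_a$. For a critical pair we have $q^{|K|}=r^{-2\kappa}$.

**Lower bounds.** Let $(r,K)$ be critical. For $y\in V_{r,K}$, only the slots with $a\in K$ contribute to the sum in (5).

Suppose $G$ is not diagonalizable on $V_{r,K}$. Choose nonzero $v_1,v_2$ there with $Gv_1=\lambda v_1$ and $Gv_2=\lambda(v_2+v_1)$. Put $y=G^nv_2$, so that $|y|\ge cnr^n$. With probability $r^{-2\kappa n}$, no packet arrives in the slots $K\times[1,n]$. The sum in (5) is then at most $c\sum_{t<0}|A^tv_2|^2$, which is a constant. Hence $\|P^+\|\ge cn^2r^{2n}$, which yields
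$$F(s)\ge cs^{-\kappa}(\log s)^{2\kappa}.$$

Suppose instead that $G$ is diagonalizable on $V_{r,K}$, but $CA^au=0$ for some $a\in K$ and some nonzero $u\in V_{r,K}$. For $1\le i\le n$, consider the event that $(a,i)$ is the only slot of $K\times[1,n]$ with an arrival. These $n$ events are disjoint, and each has probability at least $cr^{-2\kappa n}$.

On the $i$-th event take $y=G^iu$. The arrival at $(a,i)$ contributes nothing to (5), so the sum is at most $cr^{2(i-n)}$, while $|y|\ge cr^i$. Hence $\|P^+\|\ge cr^{2n}$, and
$$F(s)\ge cs^{-\kappa}\log s. \tag{8}$$
This proves the necessity in i), the stated alternative, and the lower bound in ii).

**Upper bounds: preparation.** From now on, $G$ is diagonalizable on $V_{r,K}$ for every critical pair. We bound $F^X$. Fix $\delta\in(0,1)$, suppose $\|\Phi_t(X)\|>s$, and take the sequence of Lemma 13. Define
$$n_a=\min\{m\ge0:d_a(z_m)\le\Theta\},\qquad \Sigma=\sum_an_a,\qquad\Sigma_0=\sigma\log S,\qquad\Delta=(\Sigma-\Sigma_0)^+ .$$
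Note that $q^{\Sigma_0}\asymp s^{-\kappa}$.

Call the slots $(a,m)$ with $1\le m<n_a$ *exposed*. Their number is between $\Sigma-L$ and $\Sigma$. By Lemma 13 ii), a run of $\ell$ consecutive exposed slots with the same $a$ contains at most $\delta\ell+W$ arrivals. For a prescribed run, Markov's inequality applied to $\delta^{\#\text{arrivals}}$ bounds the probability of this by
$$\delta^{-W}(\chi q)^\ell,\qquad \chi=\delta^{-\delta}(1+\delta/q). \tag{9}$$
We have $\chi\to1$ as $\delta\to0$.

The next lemma describes the configurations in which $\Sigma$ is nearly minimal.

**Lemma 14.** There are $\eta>0$ and, for each critical pair, a number $r_1\in(1,r)$, all independent of $\delta$, with the following property. If $s$ is large and $\Sigma\le(1+\eta)\Sigma_0$, there are a critical pair $(r,K)$ and $u\in V_{r,K}$ such that, with $n=\lfloor\log S/\log r\rfloor$:

a) $|G^{-m}u|\asymp r^{n-m}$ for $m\ge0$;

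b) $n-c_\delta< n_a\le n+\Delta+c_\delta$ for $a\in K$, and $n_a\le\Delta+c_\delta$ for $a\notin K$;

c) if a packet arrives in a slot $(a,m)$ with $a\in K$ and $m\le n-c_\delta$, then
$$|CA^aG^{-m}u|\le c_\delta\,r_1^{\,n+\Delta-m}.$$

*Proof.* Apply Lemma 11 to $z_0$, and put $r=|\lambda(v)|$ and $K=K(v)$. The set $K$ is nonempty by detectability. For $a\in K$, inequality (7) gives $S\le c_\delta(1+n_a)^Nr^{n_a}$.

Since $n_a=O(\log S)$, it follows for large $s$ that $r>1$ and $n_a\ge(1-o(1))\log S/\log r$. Thus $|K|/\log r\le(1+\eta+o(1))\sigma$. There are finitely many such ratios, so for small $\eta$ the pair $(r,K)$ is critical.

For $a\notin K$ we then have $n_a\le2\eta\Sigma_0$. If $\eta$ is also so small that $2\eta\sigma\log\rho(G)<1/2$, then (7) with $\Pi=I$ gives $d_a(z_0)\le S^{1/2}$ for these $a$. Therefore
$$z_0=u_0+u_1,\qquad u_0\in\bigcap_{a\notin K}U_a,\qquad|u_1|\le cS^{1/2}.$$
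If $K$ contains every residue, we take $u_1=0$.

Let $\Pi$ be the spectral projection onto the eigenvalues of modulus at least $r$, and put $u=\Pi u_0$. By minimality of $\sigma$, we have $V_{r',K}=0$ for $r'>r$. Hence $u\in V_{r,K}$. Since $|\Pi_{\lambda(v)}z_0|\ge cS$, we have $|u|\asymp S$, and diagonalizability gives a).

The series $\sum_i\|G^{-i}\Pi\|$ converges, so (6) gives $\Pi z_m=G^{-m}\Pi z_0+O(1)$. Thus, for $0\le m\le n$,
$$|\Pi z_m-G^{-m}u|\le c+c(1+m)^Nr^{-m}S^{1/2}\le c\,r^{(n-m)/2}. \tag{10}$$

For $a\in K$, minimality of $\sigma$ gives $V_{r,K\setminus\{a\}}=0$, so $d_a$ is a norm on $V_{r,K}$. By a) and (10),
$$d_a(z_m)\ge c\,d_a(\Pi z_m)\ge cr^{n-m}-c'r^{(n-m)/2}>\Theta\qquad\text{for } m\le n-c_\delta .$$
This is the lower bound in b). The upper bounds follow from $\Sigma\le|K|(n+1)+\Delta$.

Choose $r_1\in(\sqrt r,r)$ larger than every eigenvalue modulus of $G$ that is less than $r$. For $a\in K$ and $m\le n-c_\delta$, apply (7) to $I-\Pi$ with $m'=n_a$. Since $CA^a$ vanishes on $U_a$, we get
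$$|CA^a(I-\Pi)z_m|\le c_\delta r_1^{\,n_a-m}\le c_\delta r_1^{\,n+\Delta-m}.$$
An arrival in the slot $(a,m)$ gives $|CA^az_m|\le c$ by (6). Together with (10), these two bounds prove c). ∎

The case $\Sigma>(1+\eta)\Sigma_0$ is negligible. Indeed, by (9) and a union bound over the vectors $(n_a)$, its probability is at most
$$c_\delta\sum_{k>(1+\eta)\Sigma_0}(k+1)^L(\chi q)^k .$$
This is $O(q^{\Sigma_0})$ once $\delta$ is so small that $(\chi q)^{1+\eta}<q$.

In the remaining case we take a union bound over the critical pair and the vector $(n_a)$. By b), at most $c_\delta(1+k)^L$ vectors have $\lceil\Delta\rceil=k$, and each of them satisfies $\Sigma\ge\Sigma_0+\Delta-c_\delta$. Put $B=\log r_1/\log(r/r_1)$, which does not depend on $\delta$.

**Upper bound in i).** By injectivity and a), the left side in c) is at least $cr^{n-m}$. Hence no packet arrives in the *core*
$$K\times[1,n-g],\qquad g=\lceil B\Delta+c_\delta\rceil .$$
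The core consists of exposed slots. The other exposed slots form at most $L$ runs, of total length at most $Lg+\Delta+L$. By independence and (9), a given pair and vector $(n_a)$ contribute probability at most
$$c_\delta\,q^\Sigma\chi^{Lg+\Delta}\le c_\delta\,q^{\Sigma_0}\bigl(q\chi^{LB+1}\bigr)^\Delta. \tag{11}$$
Choose $\delta$ so that $q\chi^{LB+1}<1$ for every critical pair. The total is then $O(q^{\Sigma_0})=O(s^{-\kappa})$. With Theorem 6, this proves i).

**Upper bound in ii).** The only critical pair is $(r,K)=(\rho(A),\{0\})$, and $u=\Pi z_0$ is real. Detectability gives
$$|CA^{-m}u|\asymp r^{n-m}|\cos(m\theta+\alpha)|$$
for a phase $\alpha$ depending on $u$. Put $\tau=(r_1/r)^{1/2}$, and now take $g=\lceil2B\Delta+c_\delta\rceil$. By c), an arrival at $m\le n-g$ forces
$$|\cos(m\theta+\alpha)|\le\tfrac12\tau^{n-m}.$$

If the core $[1,n-g]$ contains at most one arrival, the bound (11) applies with $2B$ in place of $B$ and an additional factor $1+n/q$.

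Otherwise, let $m_1<m_2=n-k$ be the two smallest indices of arrivals, so that $k\ge g$. Then
$$|\sin((m_2-m_1)\theta)|\le|\cos(m_1\theta+\alpha)|+|\cos(m_2\theta+\alpha)|\le\tau^k .$$
By (3), the integers $\ell\ge0$ with $|\sin\ell\theta|\le\tau^k$ are at least $c\tau^{-k/\nu}$ apart, and $0$ is one of them. Given $k$, there are therefore at most $cn\tau^{k/\nu}$ choices of $m_1$.

These choices prescribe the outcome of every slot in $[1,n-k]$, with exactly two arrivals. The remaining exposed run has length at most $k+\Delta+1$. For a given $n_0$, the contribution is thus at most
$$c_\delta\,n\,q^{\Sigma_0}(q\chi)^\Delta\sum_{k\ge0}(\chi\tau^{1/\nu})^k .$$
For small $\delta$, this series and the sum over $n_0$ converge. We obtain $F(s)=O(s^{-\kappa}\log s)$, which matches (8).

For the almost-everywhere statement, note that near a matrix with simple spectrum the eigenvalues can be completed to smooth coordinates. Also, almost every angle satisfies (3) with $\nu=2$. So for almost every $(A,C)$:

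- the eigenvalues are simple, and only conjugate ones share a modulus;
- the arguments of the non-real eigenvalues satisfy (3);
- $C$ annihilates no eigenvector;
- if $M\ge2$, then $C$ is injective on the plane of each conjugate pair.

We can then take $L=1$, and the only critical pair is $(\rho(A),\{0\})$. If $M=1$ and the dominant eigenvalues are not real, the estimate just proved applies. In the other cases i) applies.

**Part iii).** For irrational $\theta/\pi$, the system is observable and $\kappa=\log(1/q)/(2\log r)$. Keep this value of $\kappa$ fixed. By (5) with $y=(0,1)^T$,
$$F(s)\ge\tilde F_\theta(s):=\mathbb P\Bigl(\sum_{k\ge1}\gamma_{-k}r^{-2k}\sin^2k\theta<1/s\Bigr).$$
The series is continuous in $\theta$, so by Fatou's lemma $\tilde F_\theta(s)$ is lower semicontinuous in $\theta\in\mathbb R$.

Suppose $\ell\theta\in\pi\mathbb Z$ for an integer $\ell\ge1$. With probability at least $q^{n(1-1/\ell)+1}$, all packets at times $-k$ with $k\le n$ and $\ell\nmid k$ are lost. The series is then at most $cr^{-2n}$. Hence $\tilde F_\theta(s)\ge cs^{-\kappa(1-1/\ell)}$.

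It follows that each of the open sets
$$O_i=\{\theta:\ \tilde F_\theta(s)>s^{-\kappa+\varepsilon(s)}\text{ for some }s>i\}$$
contains $\pi\mathbb Q$. By Baire's theorem, $\bigcap_iO_i$ contains an angle with $\theta/\pi$ irrational. ∎

## VII. Scalar and planar examples

Unless stated otherwise, arrivals are Bernoulli with $0<\bar\gamma<1$.

### A. Scalar Examples

For the system $A=\sqrt2$, $C=Q=R=1$ of [2], Theorem 8 gives $F(s)\asymp s^{-\kappa}$ with $\kappa=\log_2(1/q)$. It is shown in [2] that the support of $\mu$ misses the intervals
$$\bigl(2^{n+2}-1,\ 2^{n+1}(2+\sqrt2)-1\bigr).$$
Since $F$ is constant on each of them, $s^\kappa F(s)$ has no limit. So the relation $\asymp$ in Theorem 8 cannot be replaced by asymptotic equivalence to a multiple of $s^{-\kappa}$.

The system $A=C=1$, $Q=0$ is not stabilizable but satisfies (2). It converges from every initial condition, with $P^+=0$.

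### B. Planar Examples

Let $A=\operatorname{diag}(2,-2)$ and $C=[1\ \ 1]$. This system is degenerate. Here $L=2$, and the critical spaces are the lines spanned by $(1,\pm1)^T$. Thus $F(s)\asymp s^{-\kappa}$ with $\kappa=\log_{16}(1/q)$. If packets instead arrive at every second time, with a uniformly random phase, then (D) fails although $(A,C)$ is observable.

Let $A$ be twice the rotation by $\theta$, where $e^{i\theta}=(3+4i)/5$, and let $C=[1\ \ 0]$. Lower bounds for linear forms in logarithms [21] give (3) whenever $e^{i\theta}$ is algebraic and not a root of unity. Thus $F(s)\asymp s^{-\kappa}\log s$ with $\kappa=\log_4(1/q)$. If moreover $Q=0$ and $P_0$ has rank one, the line $E_t$ rotates forever, and the law of $P_t$ does not converge.

Finally, let $A$ be a $2\times2$ Jordan block with eigenvalue $2$, and let $C=I$. Then $s^\kappa F(s)\to\infty$, even though $C$ is invertible.

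## VIII. Conclusions and future work

The RRE has a common weak limit from all initial conditions exactly when no mode stays hidden forever and the noise excites every eigenvalue outside the closed unit disk. Under mixing, the moments of the limit are governed by the single exponent (1). For Bernoulli arrivals, the finer behavior of the tail depends on the Jordan structure and on the arithmetic of the eigenvalues.

Three questions are not settled here. We have not found the exact order of the tail for the null set of systems that fail the condition of Theorem 8 i) and are not covered by ii). We have not extended Theorem 8 to Markov channels. Nor do we give a rate of convergence in Theorem 5.

## Appendix: Proof of Proposition 4

For $\ell>g_0$ let $\tilde p_\ell=\zeta p_{\ell-g_0}(v)$. Condition (M) and stationarity give $\tilde p_{\ell+\ell'}\le\tilde p_\ell\,\tilde p_{\ell'}$. By Fekete's lemma, $\tilde p_\ell^{1/\ell}$ converges to its infimum $\phi(v)$. Hence $p_n(v)\ge\phi(v)^{n+g_0}/\zeta$. Moreover, $p_n(v)\to0$ exactly when some $\tilde p_\ell$ is less than one, that is, when $\phi(v)<1$. This proves i).

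For ii), let $\varpi$ be the stationary row vector. Conditioning on $\omega_0$ gives (M) with $g_0=0$ and $\zeta=1/\min_\omega\varpi_\omega$. Also,
$$p_n(v)=\varpi(\Lambda_0\Gamma\cdots\Lambda_{L-1}\Gamma)^n\mathbf 1 .$$
Both $\varpi$ and $\mathbf 1$ are positive and the matrix is nonnegative, so the growth rate is its spectral radius.

For iii), independence gives $p_n(v)=q^{n|K(v)|}$, with the convention $0^0=1$. Thus (D) fails exactly when some mode has $K(v)=\emptyset$, which means that it lies in the unobservable subspace. Such a mode exists exactly when that subspace meets $V$ nontrivially, that is, when $(A,C)$ is not detectable. ∎
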